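\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\U}{\mathcal U}
\newcommand{\td}{\operatorname{tr.d.}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\red}[1]{\medskip\noindent{\bf Reduction #1.}}

\begin{document}
\title{Exponential Equations over $\C$ and Zilber's Conjecture: Finitely Valued Solutions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that a function defined implicitly by exponential polynomial equations, of any number and any depth, is finitely valued only if it can be written explicitly by exponentials and algebraic operations. Schanuel's Conjecture is not used. We deduce Zilber's quasiminimality conjecture for all formulas whose quantifiers range over finite solution sets, and we determine the form of every existentially definable function from $\C$ to $\C$.
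\end{abstract}

\noindent AMS 2020 {\it Mathematics subject classification:} 03C60, 03C64, 12H05, 30D35.

\section{Introduction}

Zilber \cite{Z05} conjectured that the complex exponential field is isomorphic to his field $\mathbb B$. This would imply his earlier conjecture \cite{Z97} that $\C$ is {\it quasiminimal}, that is, every definable subset of $\C$ is countable or cocountable. D'Aquino, Macintyre and Terzo \cite{DMT} tested the isomorphism by proving in $\mathbb B$ some facts about zero sets which hold in $\C$ for analytic reasons. Here we work in the opposite direction, and we allow arbitrary iteration of the exponential.

A theorem of Aslanyan and Kirby \cite{AK} says that model-theoretic algebraic closure in $\mathbb B$ is generated, over the kernel, by exponentiation and field-theoretic algebraic closure. So a system with finitely many solutions in $\mathbb B$ can be solved explicitly. For arbitrary entire functions nothing of the kind is true. A system of entire equations may have exactly one solution when a parameter lies in a bounded region, and none otherwise. Fatou--Bieberbach maps give such systems, and Zilber noted that they violate quasiminimality; see \cite{Z97,FB}, and \cite{De} for a counterexample in one variable. In \cite{FB} one such map is shown not to be given by quotients of exponential polynomials, and it is expected not to be definable at all.

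Our main result, Theorem \ref{main}, excludes this behaviour for every exponential system.

\begin{quote}
{\it If a holomorphic germ is defined implicitly by exponential polynomial equations, and its analytic continuation is finitely valued, then it is obtained from the variable and the constants by exponentiation and algebraic operations.}
\end{quote}

\noindent There is also a local form, which says that a finitely valued solution has no natural boundary. From it we obtain quasiminimality for formulas with any number of alternating quantifiers, provided each ranges over a finite solution set (Theorem \ref{qm}). We also obtain the analogue for $\C$ of the theorem of \cite{AK} in the case of existentially definable functions of one variable (Theorem \ref{functions}). We do not prove the full quasiminimality conjecture: the method does not reach solutions with infinitely many branches.

Boxall \cite{Bo} proved the conjecture for projections of a single equation. It is known for complex powers \cite{GK} and for blurred exponentiation \cite{Ki}. Bays and Kirby \cite{BK} derived it from Zilber's Nullstellensatz, for which see \cite{BM,Ga,MM}, and Wilkie \cite{Wi} proposed an approach by analytic continuation. We put no restriction on the shape of the equations, only on the number of solutions.

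Comparing the growth of $g$ and $e^g$ is Borel's method, brought into this subject by Henson and Rubel \cite{HR}. It settles our problem for functions defined on the whole plane. The difficulty is that the domain of a solution is unknown, and its complement might be a Cantor set or have interior. We show that if Borel's comparison fails there, then Brownian motion must repeatedly enter very small discs, and o-minimality shows that there are too few of these. The counting is in the spirit of entropy estimates for harmonic measure \cite{Ca}.

\section{Exponential varieties and implicit functions}

The {\it exponential polynomials} on $\C^m$ form the least ring of functions which contains the polynomials over $\C$ and is closed under $g\mapsto e^g$. An {\it exponential variety} is the common zero set of finitely many of them. The existentially definable sets are the projections of exponential varieties; parameters are always allowed.

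We consider holomorphic functions of $t$ on a small disc, which may be replaced by any subdisc. We write $\C\langle t,\bar f\rangle$ for the field generated by $t$, $\bar f$ and all derivatives of $\bar f$, and we put $F(\bar z)=\C(t,\bar z,e^{\bar z})$. Transcendence degrees are over $\C$ unless otherwise indicated.

\begin{defn}
A tuple $\bar z=(z_1,\dots,z_n)$, $n\ge0$, is a frame if it is $\Q$-linearly independent modulo constants and $\td F(\bar z)=n+1$. A tuple $\bar f$ is implicit if it is algebraic over $F(\bar z)$ for some frame $\bar z$.
\end{defn}

\begin{defn}
A tuple $\bar f$ is explicit if it is algebraic over a field $\C(t,e^{g_1},\dots,e^{g_r})$, where each $g_i$ is algebraic over $\C(t,e^{g_1},\dots,e^{g_{i-1}})$.
\end{defn}

We need two classical theorems.

\smallskip\noindent
({\bf Ax} \cite{Ax}) Let $\partial_1,\dots,\partial_p$ be derivations of a field of characteristic $0$, with common constants $C$. Suppose that $w_i\ne0$, that $\partial_jw_i=w_i\partial_jz_i$, and that $z_1,\dots,z_n$ are $\Q$-linearly independent modulo $C$. Then for any element $t$,
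$$\td_C C(t,\bar z,\bar w)\ge n+\operatorname{rank}(\partial_jt,\partial_jz_1,\dots,\partial_jz_n)_j .$$
The usual statement omits $t$. If $t$ raises the rank, then it is transcendental over $C(\bar z,\bar w)$.

\smallskip\noindent
({\bf Kolchin--Ostrowski} \cite{Ko}) Let $K\subseteq K'$ be differential fields with the same constants $\C$. Let $u_i,v_j\in K'$, with $v_j\neq0$, $u_i'\in K$ and $v_j'/v_j\in K$. If these elements are algebraically dependent over $K$, then $K$ contains a nontrivial $\C$-linear combination of the $u_i$ or a nontrivial Laurent monomial in the $v_j$.

\smallskip
For a tuple $\bar z$, let $V$ be the Zariski closure of the image of $(t,\bar z,e^{\bar z})$ in $\C^{1+n}\times(\C^\times)^n$, and put
$$Z(\bar z)=\{(x,\bar y)\in\C^{1+n}:(x,\bar y,e^{\bar y})\in V\}.$$

\begin{lemma}\label{frame}
Let $\bar z$ be a frame. Then $F=F(\bar z)$ is closed under $d/dt$. Every irreducible analytic subset of an open part of $Z(\bar z)$ which contains the graph of $\bar z$ has dimension $1$.
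\end{lemma}

\begin{proof}
Let $\mathcal D$ be the $F$-space of $\C$-derivations $\partial$ of $F$ with $\partial e^{z_i}=e^{z_i}\partial z_i$ for all $i$. Since $d/dt$ satisfies the same linear conditions, it is a combination of elements of $\mathcal D$ with meromorphic coefficients. So the constants of $\mathcal D$ are $\C$. An element of $\mathcal D$ is determined by its values at $t,\bar z$, so Ax's theorem gives $\dim\mathcal D=1$. Thus $d/dt=\partial/\partial(t)$ for some $\partial\in\mathcal D$. The second statement is Ax's theorem for the coordinate functions on a chart of the analytic subset.
\end{proof}

\begin{lemma}\label{implicit}
Let $X\subseteq\C^{1+m}$ be an exponential variety. If $X$ coincides near some point with the graph of a holomorphic tuple $\bar f(t)$, then $\bar f$ is implicit. If the first coordinate takes uncountably many values on $X$, then $X$ contains the graph of an implicit tuple.
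\end{lemma}

\begin{proof}
Add a variable for each exponent occurring in the equations. This identifies $X$ with the solution set of polynomial equations in $t,\bar u,e^{\bar u}$, and extends $\bar f$ to a tuple $\bar u(t)$. Write $\bar u=A\bar z+\bar c$, where $\bar c$ is constant, $\bar z$ is an $n$-tuple independent over $\Q$ modulo constants, and $A$ is an integer matrix of rank $n$. Then $(x,\bar y)\mapsto(x,A\bar y+\bar c)$ embeds $Z(\bar z)$ in $X$. As $Z(\bar z)$ is cut out of $V$ by $n$ equations, its local dimension is everywhere at least $\dim V-n$. Hence $\dim V\le n+1$, and Ax's theorem gives equality.

For the second statement take a component on which $t$ is not constant, and on it a smooth point of $X$ where $dt\neq0$. Cut $X$ by an affine subspace through this point so as to get a graph locally.
\end{proof}

Let $\U\subseteq\C$ be a domain containing our disc. A {\it branch} of $\bar f$ at $a\in\U$ is a holomorphic germ at $a$ obtained by continuing the whole tuple along a path in $\U$.

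\begin{defn}
The tuple $\bar f$ is finitely valued in $\U$ if it has finitely many branches (possibly none) at all but countably many points of $\U$.
\end{defn}

No bound on the number of branches is assumed. The branches form a Riemann surface with countable topology, so distinct branches take the same value above only countably many points. We will often use the following principle. If $\bar g$ is algebraic over $F(\bar f)$ or over $\C\langle t,\bar f\rangle$, then above all but countably many points each branch of $\bar f$ extends to a branch of $(\bar f,\bar g)$, in finitely many ways. Indeed, the minimal polynomials have coefficients meromorphic on the Riemann surface of $\bar f$, and paths can be moved off their poles and the zeros of the discriminants.

The next lemma is a functional version of the hull in \cite{Z05}.

\begin{lemma}\label{hull}
Let $\bar z$ be a frame of least length $n$ such that $\bar f$ is algebraic over $F(\bar z)$. Then each $e^{z_i}$ is algebraic over $\C\langle t,\bar f\rangle$. If $\bar f$ is finitely valued in $\U$, so is $\bar z$.
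\end{lemma}

\begin{proof}
Let $\bar F$ be the algebraic closure of $F(\bar z)$ and $K$ that of $\C\langle t,\bar f\rangle$. By Lemma \ref{frame}, $K\subseteq\bar F$ are differential fields. Ax's theorem and minimality give:

\smallskip\noindent
$(*)$ If $\bar v$ consists of $r$ independent integer combinations of $\bar z$, and $\td K(\bar v,e^{\bar v})\le r+1$, then $r=n$.

\smallskip
We first show that $z_i'\in K$. Let $G$ be the differential field of fractions of $\bar F\otimes_K\bar F$. Denote the two factors by $\bar F$ and $\bar F^*$, and the constants of $G$ by $C$. Each factor is linearly disjoint from $C$ over $\C$, by the Wronskian criterion. Let $r$ be the dimension of the intersection of the $\Q$-spans of $\bar z$ and $\bar z^*$ modulo $C$. Choose a basis $\bar v$ of it consisting of integer combinations of $\bar z$ which are congruent modulo $C$ to integer combinations of $\bar z^*$. The field $CK(\bar v,e^{\bar v})$ lies in both $C\bar F$ and $C\bar F^*$. So, by Ax's theorem,
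$$2n-r+1\le\td_CG\le2(n+1)-\td K(\bar v,e^{\bar v}).$$
Now $(*)$ gives $r=n$. Hence $z_i'\in\bar F\cap\bar F^*=K$.

After an integral change of basis, the integer combinations of $\bar z$ whose exponential is in $K$ are those of $z_1,\dots,z_r$, for a new $r$. By Kolchin--Ostrowski, $e^{z_{r+1}},\dots,e^{z_n}$ are algebraically independent over $K(\bar z)$. Thus $\td K(\bar z)=r+1$, and $(*)$ gives $r=n$. This is the first statement.

Let $W=\{\bar c\in\C^n:\bar c\cdot\bar z\in K\}$. No nonzero integer vector is orthogonal to $W$. Otherwise we may assume $W\subseteq\C^{n-1}\times\{0\}$. Then $z_n$ is transcendental over $K(z_1,\dots,z_{n-1})$ by Kolchin--Ostrowski, which contradicts $(*)$. It follows that a branch of $\bar z$ is determined by the germs of the $e^{z_i}$ and of the $\bar c\cdot\bar z$, for $\bar c$ in a basis of $W$. Above all but countably many points, every branch of $\bar z$ extends to one of $(\bar z,\bar f)$. Each branch of $\bar f$ leaves finitely many choices for the germs just listed, since they come from elements of $K$.
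\end{proof}

\section{Finitely valued functions in $\C$}

The following examples show what can and cannot be expected.

\begin{enumerate}
\item The solutions of $e^y=t$ and of $ye^y=t$ are implicit and have infinitely many branches.
\item Explicit functions are finitely valued in $\C$. They may have infinitely many singularities, and these may accumulate, as for $\exp(1/\sin(1/\sin t))$. A single valued one may need algebraic operations, as for $\cos\sqrt t$.
\item There are proper holomorphic maps from the unit disc to $\C^2$. The graph of such a map is a closed curve in $\C^3$, so it is defined by entire equations. It gives a single valued solution with a natural boundary. Our theorem must therefore use special properties of the exponential.
\end{enumerate}

We use standard potential theory in the plane \cite{Ra}, and the description of harmonic measure by Brownian motion. The next lemma says that a bounded function can have a very large derivative only where Brownian motion is likely to be stopped nearby. It is a form of Hallstrom's estimate for point derivations \cite{Ha}, and the proof uses Vitushkin's localization operator.

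\begin{lemma}\label{kill}
Let $J\ge1$, let $g$ be holomorphic with $|g|\le1$ on an open set $\Omega$, and let $x\in\Omega$. Suppose that Brownian motion from $x$ leaves $\Omega$ before reaching distance $\epsilon$ from $x$ with probability at most $1/(J+2)$. Then $|g^{(j)}(x)|\le c\epsilon^{-j}$ for $j\le J$, where $c$ depends only on $J$.
\end{lemma}

\begin{proof}
Assume $x=0$ and $\epsilon=1$, and extend $g$ by zero. For $l\ge2$ take smooth $\varphi_l\ge0$ supported in $A_l=\{2^{-l-1}\le|y|\le2^{-l+1}\}$, with $|\nabla\varphi_l|\le c2^l$ and $\sum\varphi_l=1$ on $0<|y|\le1/4$. Put
$$g_l(y)=\varphi_l(y)g(y)+\frac1\pi\int\frac{g(v)\,\bar\partial\varphi_l(v)}{v-y}\,dA(v).$$
Then $|g_l|\le c$, $g_l(\infty)=0$ and $\bar\partial g_l=\varphi_l\bar\partial g$. So $g_l$ is holomorphic off $K_l=A_l\setminus\Omega$. Let $\gamma_l$ be the logarithmic capacity of $K_l$. If $\gamma_l=0$, as happens for large $l$, then $g_l=0$ off $K_l$. Otherwise comparison with the Green function gives
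$$|g_l(y)|\le c\gamma_l/\dist(y,K_l).$$

Let $\mu$ be the equilibrium measure of $K_l$, and put $u(y)=\int\log(2/|y-v|)\,d\mu(v)$. Then $u\le\log(2/\gamma_l)$ everywhere, $u\le\log4$ on the unit circle, and $u(0)\ge l\log2$. The hypothesis gives
$$l\log2\le\log4+\frac{\log(2/\gamma_l)}{J+2},$$
so $\gamma_l\le c2^{-l(J+2)}$. By Cauchy's estimate $|g_l^{(j)}(0)|\le c2^{-l}$. Finally, $g-\sum g_l$ agrees almost everywhere on $|y|<1/4$ with a holomorphic function, and it is bounded by $c$ on $1/8<|y|<1/4$. So its derivatives at $0$ are bounded too.
\end{proof}

\section{Results about general finitely valued solutions}

Until Theorem \ref{main} we assume that
\begin{enumerate}
\item $\bar f$ is implicit;
\item $\bar f$ is finitely valued in a domain $\U$;
\item either there are uncountably many points of $\U$ at which $\bar f$ has no branch, or $\U=\C$ and $\bar f$ is not explicit.
\end{enumerate}
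A sequence of reductions will lead to a contradiction.

\red{1} Choose such an $\bar f$ and a frame $\bar z$ for it, with the length $n$ as small as possible. Clearly $n\ge1$. By Lemma \ref{hull}, $\bar z$ satisfies 2. It also satisfies 3, because $\bar f$ is algebraic over $F=F(\bar z)$. So $\bar z$ is a shortest frame for itself, and Lemma \ref{hull} gives
\begin{equation}\label{alg}
\text{each $e^{z_i}$ is algebraic over $\C\langle t,\bar z\rangle$.}
\end{equation}
From now on we work with $\bar z$.

\red{2} We pass to a finite cover of a plane domain. Let $Z=Z(\bar z)$, and let $S$ be the normalization of a component of $Z\cap(\U\times\C^n)$ containing the graph of $\bar z$. By Lemma \ref{frame} it is a connected Riemann surface. The map $(t,\bar z):S\to\U\times\C^n$ is proper, and $F$ consists of meromorphic functions on $S$. The points of $S$ where $t$ is unramified correspond to the branches of $\bar z$.

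Let $\nu(x)$ be the number of points of $S$ above $x$, with multiplicity. It is lower semicontinuous, and finite off a countable set. Above a domain where $\nu$ is constant, $t$ is proper. Let $E$ be the closed subset of $\U$ where $\nu$ is not locally constant. If $E$ is empty then $t$ is onto, so $\U=\C$ by assumption 3. We call this {\it Case I}, and put $D=\C$ and $S'=S$.

In {\it Case II}, $E$ is not empty. Then there is $a\in E$ with $\nu(a)<\infty$ and $\nu\le\nu(a)$ on $E$ near $a$. Any isolated point of $E$ will do, by semicontinuity. If $E$ is perfect, Baire's theorem gives a relatively open part on which $\nu$ is bounded, and we take a maximum there.

Let $\Delta$ be a small disc about $a$. The components of $t^{-1}(\Delta)$ through the points above $a$ form a cover of $\Delta$ with $\nu(a)$ sheets, so they contain all the points above $E\cap\Delta$. Since $a\in E$, there is another component $S'$. It maps properly onto a component $D$ of $\Delta\setminus E$. The set $\Delta\cap\partial D$ is not empty, and by properness of $(t,\bar z)$,
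\begin{equation}\label{proper}
\|\bar z\|\to\infty\ \text{ on $S'$ as $t$ tends to a point of $\Delta\cap\partial D$.}
\end{equation}
In both cases $t:S'\to D$ is a finite branched cover, of degree $k$ say.

\red{3} We turn (\ref{alg}) into inequalities for single valued functions. Let $\Tr$ denote the sum over the $k$ sheets. Put $d=k!$, and let $s_1,\dots,s_q$ list the functions $(\Tr z_i^l)^{d/l}$ for $1\le i\le n$ and $1\le l\le k$. They are holomorphic on $D$. By Newton's identities $\bar z$ is algebraic over $\C(\bar s)$, and
$$N=\max_i|s_i|^{1/d}$$
is within constant factors of the maximum of $\|\bar z\|$ over the sheets.

The field $L=\C\langle t,\bar s\rangle$ lies in the field generated by $k$ local copies of $F$. So it is finitely generated, say by $t$ and the $s_i^{(j)}$ with $0\le j\le J$, where $J\ge1$. Let $Q$ be the maximum of $\log^+$ of the absolute values of these generators.

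Fix $x_0\in D$. Let $\Omega$ be any relatively compact subdomain of $D$ containing $x_0$, and let $\omega$ be its harmonic measure at $x_0$. We claim that, if $x_0$ avoids a certain countable set,
\begin{align}
\int Q\,d\omega&\le c\Bigl(1+\int(N+\log^+|t|)\,d\omega\Bigr),\label{up}\\
\int N^2\,d\omega&\le c\Bigl(1+\max_{\partial\Omega}N\Bigr)\Bigl(1+\int Q\,d\omega\Bigr).\label{down}
\end{align}
Here and below $c$ denotes positive constants, which may change from line to line. They do not depend on $\Omega$ or on the large parameters introduced later.

Put $G(x)=\int\log|y-x|\,d\omega(y)-\log|x_0-x|\ge0$. For $g$ meromorphic on $S'$ define the characteristic
$$T(g)=\int\Tr\log^+|g|\,d\omega+\sum_{p\text{ pole of }g}G(t(p)),$$
counting multiplicities. Jensen's formula for the product of $g$ over the sheets gives $T(1/g)=T(g)+O(1)$, provided $g$ has no zero or pole above $x_0$. Only finitely many $g$ will be needed, and this is the condition on $x_0$. Up to $O(1)$, $T$ is subadditive for sums and products. Likewise the characteristic of a root of a monic polynomial is at most the sum of those of the coefficients. Hence $T(g)\le c(1+\sum T(g_i))$ whenever $g$ is algebraic over $\C(g_1,\dots,g_r)$.

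Each $s_i^{(j)}$ is a polynomial in traces of elements of $F=\C(t,\bar z,e^{\bar z})$, by Lemma \ref{frame}. This gives (\ref{up}). By (\ref{alg}) the $e^{\pm z_i}$ are algebraic over $L$, so
$$\int\Tr|\re z_i|\,d\omega=T(e^{z_i})+T(e^{-z_i})\le c\Bigl(1+\int Q\,d\omega\Bigr).$$
Now $|z_i|^2=2(\re z_i)^2-\re(z_i^2)$, and $\re\Tr z_i^2$ is harmonic. This gives (\ref{down}).

\red{4} Case I is excluded by Borel's argument. Take $x_0$ as origin and let $\mu(r)=\max_{|t|\le r}N$. Some $s_i$ is a nonconstant entire function, so $\mu(r)\ge cr^{1/d}$ for large $r$. There are arbitrarily large $r$ with $\mu(r+2h)\le2\mu(r)$, where $h=r/\log^2\mu(r)$. For otherwise iteration of $r\mapsto r+2h$ gives a bounded sequence on which $\mu$ is unbounded.

For such $r$ let $\Omega=\{|t|<r+h\}$. Cauchy's estimate gives $Q\le c\log\mu(r)$ on $\partial\Omega$. Poisson's inequality gives $\mu(r)^2\le3\log^2\mu(r)\int N^2d\omega$. These contradict (\ref{down}).

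So we are in Case II. After an affine change of $t$ we may assume that $0\in\partial D$ and $\{|t|\le3\}\subseteq\Delta$. Let $B$ be Brownian motion from $x_0$, stopped on leaving $D\cap\{|t|<3\}$. Let $\tau(\rho)$ and $\sigma(M)$ be the first times at which $N(B)=\rho$ and $Q(B)=M$. They are $\infty$ if this does not happen before $B$ is stopped. We can arrange that $|x_0|<1$ and, for large $\rho$,
\begin{equation}\label{reach}
\Pr[\,B\text{ reaches }N=\rho\text{ before }|t|=1\,]\ge c/\log\rho .
\end{equation}
Indeed, if $\{|t|<1\}\setminus D$ is not polar, it is hit with positive probability before the unit circle, and (\ref{proper}) applies. If it is polar, rescale so that the unit circle lies in $D$. By (\ref{proper}) we can choose $x_0$ so that $\log^+N(x_0)$ exceeds the maximum of $\log^+N$ on that circle. Then (\ref{reach}) holds because $\log^+N$ is subharmonic.

Apply (\ref{down}) and (\ref{up}) to the component of $\{|t|<3,\ N<\rho,\ Q<M\}$ containing $x_0$, which is relatively compact in $D$ by (\ref{proper}). For large $\rho$ and $M$ we get
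\begin{align}
\Pr[\,\tau(\rho)<\infty,\ \tau(\rho)\le\sigma(M)\,]&\le cM/\rho,\label{first}\\
\Pr[\,\sigma(M)<\infty,\ \sigma(M)\le\tau(\rho)\,]&\le c\rho/M.\label{second}
\end{align}
Thus $Q$ and $N$ grow together along the path: the derivatives of $\bar s$ are exponentially larger than $\bar s$. It remains to show that this is impossible.

\red{5} We now use the o-minimality of $\mathbb R_{\rm an,exp}$ \cite{DM}. Let $R$ be large. From now on $\Omega$ is the component of $\{|t|<3,\ N<R^3\}$ containing $x_0$, and $r(x)=\dist(x,\partial\Omega)$. We call sets {\it uniformly definable} if they belong to one definable family which does not depend on $R$.

For $\lambda\in\Z^n$ let $Z_\lambda$ be the set of $(x,\bar y)\in Z$ with $x\in\Delta$ and $|\operatorname{Im}y_i-2\pi\lambda_i|<4$ for all $i$. By periodicity these sets are uniformly definable. So are the sets $Z_\lambda^0$ of points near which $Z_\lambda$ is the graph of a continuous function on an open subset of $\Delta$, and so are their connected components, which are bounded in number. Let $C'$ be the image of $S'$ in $Z$. Then $C'\cap Z^0_\lambda$ is a union of such components, and it is dense in $C'\cap Z_\lambda$.

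Given $\lambda^1,\dots,\lambda^k$, consider the open set of $x$ above which there are $k$ distinct points, the $l$-th lying in $C'\cap Z^0_{\lambda^l}$. On this set $\bar s$ and $\bar s'$ are uniformly definable. Taking closures in $\Delta\times\C^{2q}$, we see that the graph of $(\bar s,\bar s')$ over $\overline\Omega$ is covered by $O(R^{3nk})$ uniformly definable subsets of its graph over $D$.

By uniform finiteness, each nonconstant $s_i$ takes every value at most $R^c$ times on $\overline\Omega$, and has at most $R^c$ critical points there. In particular $\int_\Omega|s_i'|^2dA\le R^c$.

Let $\Sigma$ be the union, over these $i$, of $s_i(\partial\Omega)$ and the critical values on $\overline\Omega$. It is covered by $R^c$ uniformly definable sets of real dimension at most $1$ in the disc of radius $R^{3d}$. Each has boundedly many components, and meets each line of a generic square grid of mesh $\delta$ in boundedly many points. So its $\delta$-neighbourhood has area $O(R^{3d}\delta)$. We may therefore take for $\delta$ a fixed negative power of $R$ such that the open $\delta$-neighbourhood $\Sigma_\delta$ of $\Sigma$ has area at most $1$.

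Call $x\in\Omega$ {\it regular} if $r(x)|s_i'(x)|\ge\delta/4$ for some $i$.

\smallskip\noindent
{\it Claim 1.} There are a constant $\kappa$ and a set $P\subseteq\Omega$ of at most $R^\kappa$ points such that $\dist(x,P)\le r(x)$ for every regular $x$.

\noindent{\it Proof of the Claim.} If $x$ is regular, the integral of $\sum|s_i'|^2$ over the disc of radius $r(x)/10$ about $x$ is at least $c\delta^2$. So a disjoint family of such discs has at most $R^\kappa$ members. Let $P$ be the set of centres of a maximal one. For regular $x$ there is $a\in P$ with $10|x-a|\le r(x)+r(a)\le2r(x)+|x-a|$.

\smallskip\noindent
{\it Claim 2.} Every interval $[\rho',2\rho']\subseteq[R,R^2]$ contains a number $\rho$ such that
$$\Pr[\,\tau(\rho)<\infty\text{ and }B_{\tau(\rho)}\text{ is not regular}\,]\le c/R.$$

\noindent{\it Proof of the Claim.} Choose $\rho$ so that the circle of radius $\rho^d$ meets $\Sigma_\delta$ in a set of length at most $1$. At $x=B_{\tau(\rho)}$ some nonconstant $s_i$ reaches this circle for the first time. The probability that it does so in $\Sigma_\delta$ is at most the harmonic measure of that set in the disc, seen from $s_i(x_0)$, which is $O(1/R)$. If $s_i(x)\notin\Sigma_\delta$, the inverse branch of $s_i$ through $x$ maps the disc of radius $\delta$ about $s_i(x)$ univalently into $\Omega$. Then $x$ is regular by Koebe's one-quarter theorem.

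\red{6} We show that Brownian motion from a regular point $x$ stays near $x$, but is unlikely to hit a given much smaller disc. Let $Y$ be the point where it leaves $\Omega$. The function $(s_i(y)-s_i(x))/(y-x)$ is holomorphic near $\overline\Omega$; it is essential here that $s_i$ is single valued. Hence
$$\log|s_i'(x)|\le\log(2R^{3d})-\mathbb E_x\log|Y-x|.$$
Since $x$ is regular,
\begin{equation}\label{leak}
\mathbb E_x\log\frac{|Y-x|}{r(x)}\le c\log R.
\end{equation}
The integrand is nonnegative, so
\begin{equation}\label{stay}
{\Pr}_x[\,|Y-x|>r(x)e^{\sqrt R}\,]\le R^{-1/3}.
\end{equation}
Moreover, if $|a-x|\ge r(x)/2$, then
\begin{equation}\label{miss}
{\Pr}_x[\,B\text{ comes within }r(x)e^{-R}\text{ of }a\text{ before leaving }\Omega\,]\le R^{-1/2}.
\end{equation}
To see this, call the probability $p$, and consider the harmonic function $\log(|y-a|/|x-a|)$. It is $0$ at $x$, at most $\log2-R$ on the small circle, and at most $\log(3|Y-x|/r(x))$ at $Y$. So (\ref{leak}) gives $p(R-\log2)\le c\log R$.

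\red{7} Finally we estimate the probability of one event in two ways. Fix an integer $m\ge2\kappa+3$ and put $\eta=1/(4m)$. For $1\le l\le m$ choose $\rho_l\in[R^{1+2l\eta},2R^{1+2l\eta}]$ by Claim 2, and put
$$M_l=R^{1+(2l-1)\eta},\qquad\epsilon_l=e^{-M_l/(2J)},\qquad\tau_l=\tau(\rho_l),\qquad\sigma_l=\sigma(M_l).$$
When $\tau_l<\infty$ let $X_l=B_{\tau_l}\in\Omega$ and $r_l=r(X_l)$.

By (\ref{first}), (\ref{second}), Claim 2 and (\ref{stay}), there is an event $\mathcal X$ of probability $O(R^{-\eta/2})$ outside which, for each $l$ with $\tau_l<\infty$,
\begin{enumerate}
\item[(i)] $\sigma_l<\tau_l$, and $Q(B)\le\rho_lR^{\eta/2}$ up to time $\tau_l$;
\item[(ii)] $X_l$ is regular, and $|Y-X_l|\le r_le^{\sqrt R}$.
\end{enumerate}
Regularity and (i) give $r_l\ge(\delta/4)\exp(-\rho_lR^{\eta/2})$. Hence, if also $l<m$,
\begin{enumerate}
\item[(iii)] $\tau_l<\sigma_{l+1}$ and $r_l\ge e^{2R}\epsilon_{l+1}$.
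\end{enumerate}
Let $A_l$ be the event that $\tau_l<\infty$, $|X_1|\le2$, and $r_h\le\epsilon_h$ for all $h\le l$. It is determined at time $\tau_l$.

\smallskip\noindent
{\it The lower bound.} Suppose that $x\in\Omega$ and $Q(x)=M_l$. On $\Omega$ we have $|s_i|\le R^{3d}$, and $cR^{3d}(2/\epsilon_l)^J<e^{M_l}$. So Lemma \ref{kill} gives
\begin{equation}\label{trap}
{\Pr}_x[\,B\text{ stays within }\epsilon_l/2\text{ of }x\text{ until it leaves }\Omega\,]\ge1/(J+2).
\end{equation}

By (\ref{reach}) and (i), with probability at least $c/\log R$ we have $\sigma_1<\tau_1$ and $|B_{\sigma_1}|\le1$. This event is determined at time $\sigma_1$, and we apply (\ref{trap}) at $B_{\sigma_1}$. If the path stays as in (\ref{trap}), then $|Y|<3$, so $N(Y)=R^3$ and $\tau_1<\infty$. Also $|X_1|\le2$ and $r_1\le|X_1-Y|\le\epsilon_1$. Thus $\Pr A_1\ge c/\log R$.

Let $l<m$. On $A_l\setminus\mathcal X$ we have $|Y-X_1|\le\epsilon_1e^{\sqrt R}<1$, so again $N(Y)=R^3$ and $\tau_{l+1}<\infty$. By (i) and (iii), the event
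$$A_l\cap\{\tau_l<\sigma_{l+1}<\tau_{l+1}\}$$
contains $A_l\setminus\mathcal X$. It is determined at time $\sigma_{l+1}$, and we apply (\ref{trap}) at that time. If the path stays as in (\ref{trap}) and is outside $\mathcal X$, then $r_{l+1}\le\epsilon_{l+1}$. Therefore
$$\Pr A_{l+1}\ge\frac{\Pr A_l}{J+2}-2\Pr\mathcal X.$$
Since $m$ is fixed, we obtain $\Pr[A_m\setminus\mathcal X]\ge c/\log R$.

\smallskip\noindent
{\it The upper bound.} On $A_m\setminus\mathcal X$, Claim 1 gives $a\in P$ with $|a-X_m|\le r_m$. For $l<m$, comparing $X_m$ and $X_{l+1}$ with $Y$ and using (ii) and (iii), we get
$$|a-X_{l+1}|\le3\epsilon_{l+1}e^{\sqrt R}\le r_le^{-R},\qquad|a-X_l|\ge r_l-r(a)\ge r_l-2r_m\ge r_l/2.$$
So for each $l<m$ the path starts at time $\tau_l$ from a regular point to which (\ref{miss}) applies, and it has hit the corresponding small disc about $a$ by time $\tau_{l+1}$. For fixed $a$, the strong Markov property at $\tau_{m-1},\dots,\tau_1$ bounds the probability of this by $R^{-(m-1)/2}$. Summing over $P$,
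$$\Pr[A_m\setminus\mathcal X]\le R^{\kappa-(m-1)/2}\le1/R.$$

For large $R$ the two bounds are incompatible. So assumptions 1--3 cannot hold together, and we have our main result.

\begin{thm}\label{main}
Let $\bar f$ be an implicit tuple which is finitely valued in a domain $\U\subseteq\C$. Then $\bar f$ can be continued in $\U$ to all but countably many points. If $\U=\C$, then $\bar f$ is explicit.
\end{thm}

\begin{rem}
{\rm An implicit function is therefore finitely valued in $\C$ exactly when it is explicit, and then the number of its branches is bounded. By Lemma \ref{hull}, the auxiliary unknowns in a defining system are allowed to have infinitely many branches.}
\end{rem}

\section{Case of finite solution sets}

We work in the language of exponential rings, with parameters from $\C$.

\begin{defn}
The finitely guarded formulas form the least class which contains the quantifier-free formulas and is closed under Boolean connectives and under
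$$\varphi(\bar x,\bar y)\ \longmapsto\ \exists\bar y\,(\psi(\bar x,\bar y)\wedge\varphi(\bar x,\bar y)),$$
where $\psi$ is quantifier-free and has finitely many solutions $\bar y$ for each $\bar x$.
\end{defn}

The tuples $\bar y$ may have any length, and the number of solutions need not be bounded.

\begin{thm}\label{qm}
Every subset of $\C$ defined by a finitely guarded formula is countable or cocountable. The same holds for the subset which such a formula defines on any one-dimensional irreducible component $C$ of an exponential variety $Z_0$.
\end{thm}

\begin{proof}
We prove the second statement by induction on the formula. Atomic formulas are covered by the Identity Theorem, and connectives are clear. For a quantifier we may assume that $\psi$ defines $Z_1\setminus Z_2$, where $Z_1,Z_2\subseteq\C^m\times\C^p$ are exponential varieties.

Discard the countably many points where $C$ meets other components of $Z_0$. A solution of $\psi$ above any remaining point lies on a component $C'$ of $Z_1\cap(Z_0\times\C^p)$ which projects into $C$ and is not contained in $Z_2$. There are countably many such $C'$, and the condition on $\psi$ gives $\dim C'\le1$. We may ignore those which project to a point. On each of the others, $\psi\wedge\varphi$ holds on a countable or cocountable set, by induction. So it suffices to show that the image of $C'$ is cocountable in $C$.

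Let $t$ be a nonconstant coordinate on $C$. After removing a discrete set, $C$ is connected and is covered by countably many open sets $O$, each mapped by $t$ biholomorphically onto a disc. Suppose that $O$ meets the image of $C'$. By Lemma \ref{implicit}, near a general point above $O$ the curve $C'$ is the graph of an implicit tuple. Its branches in $t(O)$ have graphs in $C'$ above $O$. All but countably many fibres of $C'\to C$ are finite, so the tuple is finitely valued in $t(O)$. By Theorem \ref{main} the image of $C'$ is cocountable in $O$. By connectedness this holds for every $O$.
\end{proof}

\noindent{\bf Open problem.} Does the first conclusion of Theorem \ref{main} hold for $\U=\C$ without the hypothesis of finitely many branches? By Lemma \ref{implicit}, this would show that every existentially definable subset of $\C$ is countable or cocountable.

\section{Case of definable functions}

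In the next theorem no continuity is assumed, and there is no condition on the number of witnesses.

\begin{thm}\label{functions}
Let $f:\C\to\C$ have an existentially definable graph. Then outside a closed countable set $f$ is holomorphic and is the continuation of an explicit function. In particular there is a countable field $k_0$ such that, for every $a$, the value $f(a)$ lies in the least algebraically closed field which contains $k_0(a)$ and is closed under exponentiation.
\end{thm}

\begin{proof}
The graph is the projection of an exponential variety $X$. The components of $X$ on which $t$ is constant account for countably many values of $t$. Above any other value $a$ there is a point of $X$, and a holomorphic disc in $X$ through it on which $t$ is not constant. On this disc $f\circ t$ is holomorphic, so $f$ is holomorphic near $a$. Thus $f$ is holomorphic off a closed countable set. Such a set does not disconnect any disc, so every continuation of a germ of $f$ agrees with $f$ off that set.

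By Lemma \ref{implicit} some germ of $f$ is implicit, and by Theorem \ref{main} it is explicit. The algebraic relations expressing this persist under continuation, and they specialize to nontrivial relations at all but countably many $a$. Let $k_0$ be generated by their coefficients and by the values of $f$ at the remaining points.
\end{proof}

We end with maps in several variables.

\begin{cor}
Let $\Phi:\C^m\to\C^m$ be an existentially definable entire map with finite fibres, and let $t\mapsto\bar a+t\bar b$ be a line which meets its image. Then the equation $\Phi(\bar y)=\bar a+t\bar b$ has an explicit solution $\bar y(t)$, and the image contains all but countably many points of the line.
\end{cor}

\begin{proof}
The map $\Phi$ is open, so the equation is solvable for uncountably many $t$. Lemma \ref{implicit} gives an implicit solution. All its branches satisfy the same equation, so it is finitely valued in $\C$, and Theorem \ref{main} applies.
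\end{proof}

\end{document}
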